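\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\lin}{\mathrm{lin}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{Exact Log-Sobolev and Isoperimetric Constants of Log-Concave Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By two recent theorems, linear functions determine the Poincar\'e and log-Sobolev constants of a log-concave vector up to a universal factor. We show that for a normalized sum of $N$ independent copies the factor is $1+o(1)$, at a rate that depends neither on the dimension nor on the law. We identify the limit of the log-Sobolev constant, which in general differs from the subgaussian constant. We also prove that half-spaces asymptotically solve the isoperimetric problem, both for sets of fixed measure and, in the subgaussian case, for exponentially small sets. The results hold in a regime where the sum itself is far from Gaussian.
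\end{abstract}

\section{Introduction and results}

Let $X$ be a centered random vector in $\R^n$ with a density, and let $\mu$ be its law. Write $H(\nu|\mu)$ for the relative entropy and $W_2$ for the quadratic transport distance. We let $C_P(X)$, $\rho_T(X)$ and $\rho_{LS}(X)$ be the best constants in
\[
\Var_\mu(f)\le C_P^2\int|\nabla f|^2d\mu,\qquad
W_2^2(\nu,\mu)\le 2\rho_T^2H(\nu|\mu),\qquad
\Ent_\mu(e^f)\le\frac{\rho_{LS}^2}{2}\int|\nabla f|^2e^fd\mu .
\]
Each inequality can be tested on linear functions. Put
\[
\Lambda_X(\theta)=\log\E e^{\theta\cdot X},\qquad
h_X(\theta)=\theta\cdot\nabla\Lambda_X(\theta)-\Lambda_X(\theta).
\]
Thus $h_X(\theta)=H(\tau_\theta\mu|\mu)$, where $\tau_\theta\mu=e^{\theta\cdot x-\Lambda_X(\theta)}\mu$ is the tilted measure. The three tests give
\begin{equation}\label{eq:lower}
C_P^2\ge\|\Cov(X)\|_{op},\qquad
\rho_T^2\ge\sigma^2(X):=\sup_{\theta\neq0}\frac{2\Lambda_X(\theta)}{|\theta|^2},\qquad
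\rho_{LS}^2\ge\rho_{\lin}^2(X):=\sup_{\theta\ne0}\frac{2h_X(\theta)}{|\theta|^2}.
\end{equation}
We call $X$ subgaussian if $\sigma(X)<\infty$, and we only use $h_X$ in that case. From the identity
\begin{equation}\label{eq:herbst}
\frac{d}{ds}\frac{\Lambda_X(s\theta)}{s}=\frac{h_X(s\theta)}{s^2}
\end{equation}
and the convexity bound $h_X(\theta)\le\Lambda_X(2\theta)-2\Lambda_X(\theta)$, one gets $\sigma\le\rho_{\lin}\le2\sigma$.

For log-concave $X$, the Kannan--Lov\'asz--Simonovits (KLS) conjecture predicted that the first bound in \eqref{eq:lower} is tight up to a universal factor. Bizeul \cite{Biz} conjectured the same for the third, and proved $\rho_{LS}\lesssim n^{1/4}\sigma$; see also \cite{LZ}. Proofs of both conjectures have now appeared as preprints. Throughout, $C$ denotes a universal constant whose value may change from line to line.

\begin{thm}\label{thm:known}
Let $X$ be a centered log-concave vector with a density.
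\begin{enumerate}
\item \textup{(\cite{SZ,BKL,BK})} $C_P^2(X)\le C\|\Cov(X)\|_{op}$.
\item \textup{(\cite{OAI})} $\rho_{LS}(X)\le C\sigma(X)$.
\end{enumerate}
\end{thm}

The factor $C$ cannot be taken equal to $1$, even for the uniform measure on an interval. We ask when linear functions are \emph{exactly} extremal. Let $X_1,\dots,X_N$ be independent copies of $X$, and set
\[
S_N=\frac{X_1+\dots+X_N}{\sqrt N}.
\]
The three linear quantities in \eqref{eq:lower} are the same for $S_N$ as for $X$. Our first result is that all three lower bounds become equalities, uniformly in the dimension.

\begin{thm}\label{thm:main}
Let $X$ be a centered, subgaussian, log-concave vector in $\R^n$ with a density. For all $n,N\ge1$,
\begin{align}
\rho_{\lin}(X)&\le\rho_{LS}(S_N)\le(1+CN^{-1/4})\,\rho_{\lin}(X),\label{eq:LS}\\
\sigma(X)&\le\rho_T(S_N)\le(1+CN^{-1/2})\,\sigma(X).\label{eq:T}
\end{align}
Moreover, without the subgaussian assumption,
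\begin{equation}\label{eq:P}
\|\Cov(X)\|_{op}^{1/2}\le C_P(S_N)\le(1+CN^{-1/2})\,\|\Cov(X)\|_{op}^{1/2}.
\end{equation}
\end{thm}

This does not follow from a central limit theorem. If $X$ is uniform on a cube, $N$ is fixed and $n\to\infty$, the law of $S_N$ is asymptotically singular to the Gaussian. Besides, the limits in \eqref{eq:LS} and \eqref{eq:T} are in general not those of the limiting Gaussian, and their ratio can be arbitrarily close to $2$ (Proposition~\ref{prop:example}).

The Poincar\'e constant along the central limit theorem was studied by Johnson \cite{Joh} on the line, and by Courtade \cite{Cou}, who proved monotonicity and a dimension-free stability estimate for convolutions. We include \eqref{eq:P} mainly for comparison. We are not aware of an earlier identification of the limit in \eqref{eq:LS}.

Inequality \eqref{eq:LS} is a special case of the following one, in which the cost need be neither quadratic nor Euclidean.

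\begin{thm}\label{thm:entropy}
Let $Y_1,\dots,Y_N$ be independent centered log-concave vectors with densities and with finite constants $\rho_k=\rho_{LS}(Y_k)$. Let $S=\sum_kY_k$ and $\varepsilon>0$. Let $\Psi_k:\R^n\to[0,\infty]$ be lower semicontinuous convex functions such that
\[
h_{Y_k}(s\theta)\le\Psi_k(\theta)\qquad\text{for all }\theta\in\R^n,\ 1\le s\le1+\varepsilon .
\]
Then, for every Lipschitz function $f$ of class $C^1$,
\[
\Ent\big(e^{f(S)}\big)\le\E\Big[\Big(\sum_{k=1}^N\Psi_k(\nabla f(S))+2\Big(1+\frac1\varepsilon\Big)\Big(\sum_{k=1}^N\rho_k^4\Big)^{1/2}|\nabla f(S)|^2\Big)e^{f(S)}\Big].
\]
\end{thm}

For linear $f$, the left-hand side equals $\sum_k h_{Y_k}(\nabla f)\,\E e^{f(S)}$, so the first term cannot be improved beyond the dilation by $1+\varepsilon$. Tensorization gives the classical bound $\rho_{LS}^2(S)\le\sum_k\rho_k^2$. In Theorem~\ref{thm:entropy} the numbers $\rho_k^2$ enter only through their $\ell_2$ norm.

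\medskip
We turn to isoperimetry. Let $A_s$ be the closed $s$-neighborhood of a Borel set $A$, and let $\mu^+(A)=\liminf_{s\to0^+}(\mu(A_s)-\mu(A))/s$. The isoperimetric profile of $X$ is
\[
I_X(v)=\inf\{\mu^+(A):\mu(A)=v\}.
\]
The same infimum over half-spaces only is denoted by $I_X^{\lin}(v)$. The profile of the standard Gaussian is $U=\Phi'\circ\Phi^{-1}$, where $\Phi$ is the normal distribution function. The next theorem needs no subgaussian assumption.

\begin{thm}\label{thm:bulk}
Let $X$ be an isotropic log-concave vector in $\R^n$. For all $n,N\ge1$ and $v\in(0,1)$,
\[
U(v)-CN^{-1/30}\le I_{S_N}(v)\le I_{S_N}^{\lin}(v)\le U(v)+CN^{-1/4}.
\]
\end{thm}

For very small sets the profile is no longer Gaussian. It is governed by the size of the smallest tilt with a given entropy,
\[
r_N(p)=\inf\{|\theta|:h_{S_N}(\theta)\ge p\}.
\]

\begin{thm}\label{thm:tail}
Let $X$ be as in Theorem~\ref{thm:main}, with $\sigma=\sigma(X)<\infty$. Let $\varepsilon\in(0,1)$, $N\ge C\varepsilon^{-8}$ and $p\ge C\varepsilon^{-3}$. Then
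\[
(1-\varepsilon)\min\Big\{r_N\big((1-\varepsilon)p\big),\frac{\sqrt p}{\varepsilon\sigma}\Big\}
\le\frac{I_{S_N}(e^{-p})}{e^{-p}}
\le\frac{I^{\lin}_{S_N}(e^{-p})}{e^{-p}}
\le(1+\varepsilon)\,r_N\big((1+\varepsilon)p\big).
\]
\end{thm}

There is no upper restriction on $p$. The second term in the minimum matters only when the boundary measure is already about $1/\varepsilon$ times larger than for a Gaussian of variance $\sigma^2$.

Our last theorem concerns concentration in arbitrary norms. Lata\l a and Wojtaszczyk \cite{LW} conjectured that the Cram\'er transform, after a universal dilation, controls the concentration of every symmetric log-concave measure. For sums we obtain a Laplace bound of this kind with dilation $1+\varepsilon$, at the price of a Euclidean error term.

\begin{thm}\label{thm:laplace}
Let $Y_1,\dots,Y_N$ be independent centered vectors with $\rho_T(Y_k)\le\rho$ for all $k$, and let $S=\sum_kY_k$. Then $\rho_T(S)\le\sigma(S)+\rho$. For every Lipschitz $f$ of class $C^1$ and every $\varepsilon>0$,
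\[
\log\E e^{f(S)-\E f(S)}\le\sup_{x\in\R^n}\Big[\frac{\Lambda_S\big((1+\varepsilon)\nabla f(x)\big)}{1+\varepsilon}+\frac{1+\varepsilon}{2\varepsilon}\,\rho^2|\nabla f(x)|^2\Big].
\]
\end{thm}

For $S=S_N$ with $X$ log-concave, Theorem~\ref{thm:known} allows $\rho^2=C\sigma^2(X)/N$.

\medskip
We should say plainly what is not achieved. After Theorem~\ref{thm:known}, the natural goal is the conjecture of \cite{LW} for a single log-concave vector; a related comparison of weak and strong moments was recently proved by Zhang \cite{Zha}. We do not prove that conjecture, and all our results use the convolution structure. We also do not reprove Theorem~\ref{thm:known}. It is used only to bound the constants of one summand, and Theorems~\ref{thm:entropy} and \ref{thm:laplace} do not depend on it. The exponents of $N$ and $\varepsilon$ are not optimized.

The main proofs rest on one observation. When the summands are revealed one at a time, the conditional expectation of $\nabla f(S)$ is a martingale. Its increments are orthogonal, so most of them are small, and most summands therefore see a function that is nearly linear. This is a discrete counterpart of the martingale property of F\"ollmer's drift, see \cite{Leh}. The proof of Theorem~\ref{thm:bulk} also uses the tensorization scheme of Bobkov \cite{Bob} and Barthe--Maurey \cite{BM}. That of Theorem~\ref{thm:laplace} combines Marton's coupling \cite{Mar} with the barycentric point of view of \cite{GRST}.

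\subsection*{Organization of the paper}
Section~\ref{sec:entropy} collects the classical tools and proves Theorem~\ref{thm:entropy}. Theorems~\ref{thm:laplace} and \ref{thm:main} are proved in Section~\ref{sec:constants}, which ends with the example separating the two limits. Section~\ref{sec:iso} contains the proofs of Theorems~\ref{thm:bulk} and \ref{thm:tail}.

\section{Background and Proof of Theorem \ref{thm:entropy}}\label{sec:entropy}

\subsection{Entropy and transport}
For a probability measure $\nu=e^g\mu$, let $J(\nu|\mu)=\int|\nabla g|^2d\nu$ be the relative Fisher information. We use three classical facts.

First, for any function $u$,
\begin{equation}\label{eq:gibbs}
\int u\,d\nu\le H(\nu|\mu)+\log\int e^ud\mu .
\end{equation}
Second, $\rho_T\le\rho_{LS}$ by the Otto--Villani theorem \cite{OV,BGL}. Hence, if $\mu$ has log-Sobolev constant $\rho$,
\begin{equation}\label{eq:WJ}
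W_2(\nu,\mu)\le\rho\sqrt{2H(\nu|\mu)}\le\rho^2\sqrt{J(\nu|\mu)} .
\end{equation}
Third, every log-concave $\mu$ satisfies the HWI inequality
\begin{equation}\label{eq:HWI}
H(\nu|\mu)\le W_2(\nu,\mu)\sqrt{J(\nu|\mu)} ,
\end{equation}
see \cite{OV}, and \cite[Section 10.4]{AGS} for non-smooth potentials.

\subsection{Nearly linear perturbations of one vector}
The next lemma charges the log-Sobolev constant only to the fluctuations of the gradient. No assumption is made on the log-Sobolev constants of the tilts of $\mu$.

\begin{lem}\label{lem:one}
Let $Y\sim\mu$ be centered and log-concave, with $\rho=\rho_{LS}(Y)<\infty$. Let $\nu=e^g\mu$ be a probability measure, with $g$ Lipschitz and $C^1$. Put
\[
m=\int\nabla g\,d\nu,\qquad w=\int|\nabla g-m|^2d\nu .
\]
Then, for every $\varepsilon>0$,
\[
H(\nu|\mu)\le\sup_{1\le s\le1+\varepsilon}h_Y(sm)+2\Big(1+\frac1\varepsilon\Big)\rho^2\sqrt{w\,J(\nu|\mu)} .
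\]
\end{lem}

\begin{proof}
Write $\Lambda=\Lambda_Y$ and $D=H(\nu|\tau_m\mu)$. The measure $\tau_m\mu$ is log-concave, and $J(\nu|\tau_m\mu)=w$. Moreover $J(\tau_m\mu|\mu)=|m|^2\le J(\nu|\mu)$. We apply \eqref{eq:HWI} to $\tau_m\mu$, then \eqref{eq:WJ} twice:
\begin{equation}\label{eq:D}
D\le\sqrt w\,\big(W_2(\nu,\mu)+W_2(\tau_m\mu,\mu)\big)\le2\rho^2\sqrt{w\,J(\nu|\mu)} .
\end{equation}
Let $b$ be the barycenter of $\nu$. Then
\[
H(\nu|\mu)=D+m\cdot b-\Lambda(m).
\]
Inequality \eqref{eq:gibbs}, with reference measure $\tau_m\mu$ and $u(x)=\varepsilon\,m\cdot x$, gives
\[
\varepsilon\,m\cdot b\le D+\Lambda((1+\varepsilon)m)-\Lambda(m).
\]
Consequently
\[
H(\nu|\mu)\le\Big(1+\frac1\varepsilon\Big)D+\frac{\Lambda((1+\varepsilon)m)-(1+\varepsilon)\Lambda(m)}{\varepsilon}.
\]
By \eqref{eq:herbst}, the last fraction equals
\[
\frac{1+\varepsilon}{\varepsilon}\int_1^{1+\varepsilon}h_Y(sm)\,\frac{ds}{s^2},
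\]
which is an average of $h_Y(sm)$ against a probability measure on $[1,1+\varepsilon]$. Together with \eqref{eq:D}, this proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm:entropy}}
We may assume that $\E e^{f(S)}=1$. Let $Q=e^{f(S)}\PP$. Let $\mu_k$ be the law of $Y_k$, let $\F_k$ be the $\sigma$-field generated by $Y_1,\dots,Y_k$, and let $T_k=Y_1+\dots+Y_k$. Define
\[
f_k(x)=\log\E\,e^{f(x+Y_{k+1}+\dots+Y_N)},\qquad\theta_k=\nabla f_k(T_k).
\]
All exponential moments of the $Y_k$ are finite. So we may differentiate under the expectation, and we find that $f_k$ is Lipschitz and $C^1$, with
\[
\theta_k=\E_Q[\nabla f(S)\mid\F_k].
\]
Thus $(\theta_k)$ is a martingale under $Q$. Set
\[
J=\E_Q|\nabla f(S)|^2,\qquad w_k=\E_Q\big[|\theta_k-\theta_{k-1}|^2\mid\F_{k-1}\big].
\]
By orthogonality of the increments,
\begin{equation}\label{eq:orth}
\E_Q|\theta_k|^2\le J,\qquad\sum_{k=1}^N\E_Qw_k\le J .
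\end{equation}

Under $Q$, the conditional law of $Y_k$ given $\F_{k-1}$ is
\[
\nu_k(dy)=e^{f_k(T_{k-1}+y)-f_{k-1}(T_{k-1})}\mu_k(dy).
\]
The chain rule for the entropy reads $\Ent(e^{f(S)})=\sum_k\E_QH(\nu_k|\mu_k)$. The gradient of the log-density of $\nu_k$, evaluated at $Y_k$, is $\theta_k$. Lemma~\ref{lem:one} therefore applies conditionally on $\F_{k-1}$, with $m=\theta_{k-1}$ and $w=w_k$. It gives
\[
H(\nu_k|\mu_k)\le\Psi_k(\theta_{k-1})+2\Big(1+\frac1\varepsilon\Big)\rho_k^2\sqrt{w_k\,\E_Q[|\theta_k|^2\mid\F_{k-1}]} .
\]
By Jensen's inequality, $\E_Q\Psi_k(\theta_{k-1})\le\E_Q\Psi_k(\nabla f(S))$. By \eqref{eq:orth} and two applications of Cauchy--Schwarz,
\[
\sum_k\rho_k^2\,\E_Q\sqrt{w_k\,\E_Q[|\theta_k|^2\mid\F_{k-1}]}
\le\sqrt J\sum_k\rho_k^2\sqrt{\E_Qw_k}
\le J\Big(\sum_k\rho_k^4\Big)^{1/2}.
\]
Summing over $k$ completes the proof.\qed

\medskip
We record a consequence for later use. Take $Y_k=X_k/\sqrt N$, so that $h_{Y_k}=h_{S_N}/N$ and $(\sum_k\rho_k^4)^{1/2}=\rho_{LS}^2(X)/\sqrt N$. Given $L>0$, let $\Psi_k$ be equal to $N^{-1}\sup_{|\theta|\le(1+\varepsilon)L}h_{S_N}(\theta)$ on the closed ball of radius $L$, and to $+\infty$ outside. Let $\mu_N$ be the law of $S_N$, and let $\nu$ be the probability measure proportional to $e^f\mu_N$, where $f$ is $L$-Lipschitz. Then
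\begin{equation}\label{eq:lip}
H(\nu|\mu_N)\le\sup_{|\theta|\le(1+\varepsilon)L}h_{S_N}(\theta)+2\Big(1+\frac1\varepsilon\Big)\frac{\rho_{LS}^2(X)L^2}{\sqrt N}.
\end{equation}
The $C^1$ assumption is removed by mollification, which preserves the Lipschitz constant and approximates $f$ uniformly.

\section{Proof of Theorems \ref{thm:laplace} and \ref{thm:main}}\label{sec:constants}

\subsection{Proof of Theorem \ref{thm:laplace}}
Let $\nu$ have density $\varphi$ with respect to the law of $S$, and finite relative entropy $H$. Let $(Y_1',\dots,Y_N')$ have density $\varphi(y_1+\dots+y_N)$ with respect to the law of $(Y_1,\dots,Y_N)$. Then $S'=\sum_kY_k'$ has law $\nu$. Let $\nu_k$ be the conditional law of $Y_k'$ given $Y_1',\dots,Y_{k-1}'$. Let $b_k$ be its barycenter, and $H_k$ its entropy relative to the law of $Y_k$. By the chain rule, $\sum_k\E H_k=H$.

We construct the two sequences together. Given the past of both, choose $(Y_k,Y_k')$ according to an optimal coupling of the law of $Y_k$ and $\nu_k$. Both sequences then have the required laws. Write
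\[
S'-S=b+e,\qquad b=\sum_kb_k,\qquad e=\sum_k(Y_k'-Y_k-b_k).
\]
The terms of $e$ are martingale differences. The transport inequality for each $Y_k$ thus gives
\begin{equation}\label{eq:e}
\E|e|^2\le\sum_k\E|Y_k'-Y_k|^2\le2\rho^2H .
\end{equation}
Next, apply \eqref{eq:gibbs} to each $\nu_k$ and sum over $k$. Almost surely,
\begin{equation}\label{eq:b}
\theta\cdot b\le\Lambda_S(\theta)+\sum_kH_k\qquad\text{for all }\theta\in\R^n .
\end{equation}
Optimizing over $\theta$ yields $|b|^2\le2\sigma^2(S)\sum_kH_k$. Hence $(\E|S'-S|^2)^{1/2}\le(\sigma(S)+\rho)\sqrt{2H}$, which is the first assertion.

For the second, take $\varphi=e^f/\E e^{f(S)}$, and let $M$ be the supremum in the statement. By the mean value theorem, $f(S')-f(S)=\theta\cdot(b+e)$, where $\theta$ is a value of $\nabla f$. We use \eqref{eq:b} at $(1+\varepsilon)\theta$, together with
\[
\theta\cdot e\le\frac{1+\varepsilon}{2\varepsilon}\rho^2|\theta|^2+\frac{\varepsilon}{1+\varepsilon}\frac{|e|^2}{2\rho^2}.
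\]
Taking expectations and using \eqref{eq:e},
\[
\E f(S')-\E f(S)\le M+\frac{H}{1+\varepsilon}+\frac{\varepsilon H}{1+\varepsilon}=M+H .
\]
Since $\log\E e^{f(S)}=\E f(S')-H$, the theorem follows.\qed

\subsection{Proof of Theorem \ref{thm:main}}
The lower bounds are \eqref{eq:lower} applied to $S_N$.

For \eqref{eq:LS}, apply Theorem~\ref{thm:entropy} to $Y_k=X_k/\sqrt N$, with $\Psi_k(\theta)=(1+\varepsilon)^2\rho_{\lin}^2(X)|\theta|^2/(2N)$. This gives
\[
\rho_{LS}^2(S_N)\le(1+\varepsilon)^2\rho_{\lin}^2(X)+4\Big(1+\frac1\varepsilon\Big)\frac{\rho_{LS}^2(X)}{\sqrt N}.
\]
By Theorem~\ref{thm:known}, $\rho_{LS}(X)\le C\sigma(X)\le C\rho_{\lin}(X)$, and we choose $\varepsilon=N^{-1/4}$.

For \eqref{eq:T}, Theorem~\ref{thm:laplace} gives $\rho_T(S_N)\le\sigma(X)+\rho_{LS}(X)/\sqrt N$, and we use Theorem~\ref{thm:known} again.

For \eqref{eq:P}, let $f$ be Lipschitz and $C^1$. Let $\F_k$ be generated by $X_1,\dots,X_k$, and define, now under the original probability,
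\begin{equation}\label{eq:mart}
M_k=\E[f(S_N)\mid\F_k],\qquad\theta_k=\E[\nabla f(S_N)\mid\F_k],\qquad
w_k=\E\big[|\theta_k-\theta_{k-1}|^2\mid\F_{k-1}\big].
\end{equation}
Given $\F_{k-1}$, the variable $M_k$ is a function of $X_k$ with gradient $\theta_k/\sqrt N$. Subtract from it the linear function $\theta_{k-1}\cdot X_k/\sqrt N$, and apply the Poincar\'e inequality to the remainder. We obtain
\begin{equation}\label{eq:step}
\Var(M_k\mid\F_{k-1})^{1/2}\le\frac{\|\Cov(X)\|_{op}^{1/2}\,|\theta_{k-1}|+C_P(X)\sqrt{w_k}}{\sqrt N}.
\end{equation}
Both $\E|\theta_{k-1}|^2$ and $\sum_k\E w_k$ are at most $\E|\nabla f(S_N)|^2$. Squaring \eqref{eq:step}, summing, and using Minkowski's inequality, we get
\[
C_P(S_N)\le\|\Cov(X)\|_{op}^{1/2}+C_P(X)/\sqrt N .
\]
The first part of Theorem~\ref{thm:known} completes the proof.\qed

\subsection{The two limits are different}
For log-concave measures, \eqref{eq:HWI} implies $\rho_{LS}\le2\rho_T$. By Theorem~\ref{thm:main}, the following example shows that this factor is asymptotically attained by sums.

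\begin{prop}\label{prop:example}
Let $X^{(L)}$ have density proportional to $e^{-|x|}$ on $[-L,L]$. Then $\rho_{\lin}(X^{(L)})/\sigma(X^{(L)})\to2$ as $L\to\infty$.
\end{prop}

\begin{proof}
For $L\ge1$ the normalizing constant lies in $[1,2]$, so
\[
\Lambda(\theta)\le\log(2L)+L(|\theta|-1)_+ .
\]
Also $\Lambda(\theta)\le C\theta^2$ for $|\theta|\le1/2$. Since $2(s-1)/s^2\le1/2$, it follows that $\sigma^2\le L/2+C\log(2L)$.

Now let $s=1+L^{-1/2}$. Integrating over $[L-1,L]$ shows that $\Lambda(s)\ge\sqrt L-2$. By convexity,
\[
\Lambda'(s)\ge\sqrt L\,\big(\Lambda(s)-\Lambda(1)\big)\ge L-o(L).
\]
As $\Lambda(s)=o(L)$, we get $h(s)\ge L-o(L)$, and so $\rho_{\lin}^2\ge2L-o(L)$. The reverse inequality $\rho_{\lin}\le2\sigma$ always holds.
\end{proof}

\section{Isoperimetry}\label{sec:iso}

\subsection{Sets of fixed measure}
The function $U$ is concave and symmetric about $1/2$, and satisfies $UU''=-1$. It also satisfies $U(v)\le\sqrt{v(1-v)}$, because $U(v)$ is the covariance of a standard Gaussian variable with the indicator of a half-line of measure $v$. By concavity, on $[\delta,1-\delta]$ we have
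\begin{equation}\label{eq:U}
U\ge\delta/2,\qquad|U'|\le1/\delta,\qquad|U'''|=|(1/U)'|\le4/\delta^3 .
\end{equation}
We first prove an approximate form of Bobkov's inequality, with the Gaussian constant.

\begin{lem}\label{lem:bobkov}
Let $X$ be isotropic and log-concave, $\delta\in(0,1/2)$ and $K\ge1$. If $f:\R^n\to[\delta,1-\delta]$ is $C^1$ with $|\nabla f|\le K$, then
\[
U\big(\E f(S_N)\big)\le\E\sqrt{U(f(S_N))^2+|\nabla f(S_N)|^2}+\frac{CK^4}{\delta^3\sqrt N}.
\]
\end{lem}

\begin{proof}
We use the notation \eqref{eq:mart}, and write $\E_{k-1}$ for the expectation given $\F_{k-1}$. Put $\Delta=M_k-M_{k-1}$ and $u=U(M_{k-1})$. By Theorem~\ref{thm:known}, $C_P(X)\le C$. Since $|\theta_{k-1}|\le K$ and $w_k\le K^2$, inequality \eqref{eq:step} yields
\begin{equation}\label{eq:mom}
\E_{k-1}\Delta^2\le\frac{|\theta_{k-1}|^2+CK\sqrt{w_k}}{N},\qquad
\E_{k-1}|\Delta|^3\le\frac{CK^3}{N^{3/2}} .
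\end{equation}
The second bound holds because $\Delta$ is a centered, $K/\sqrt N$-Lipschitz function of $X_k$, and the Poincar\'e inequality gives such functions exponential tails.

Let $a_k=\sqrt{U(M_k)^2+|\theta_k|^2/N}$. We use the inequality $\sqrt{x^2+y}\ge x+y/(2x)-y^2/(8x^3)$, valid for $x>0$ and $y\ge0$, and then Taylor's formula with \eqref{eq:U}:
\[
a_k\ge u+U'(M_{k-1})\Delta-\frac{\Delta^2}{2u}+\frac{|\theta_k|^2}{2uN}
-\frac{C}{\delta^3}\Big(|\Delta|^3+\frac{K^2|\Delta|}{N}+\frac{K^4}{N^2}\Big).
\]
We have $\E_{k-1}\Delta=0$ and $\E_{k-1}|\theta_k|^2\ge|\theta_{k-1}|^2$. By \eqref{eq:mom}, the terms of order $1/N$ therefore cancel up to the fluctuation of the gradient:
\[
\E_{k-1}a_k\ge u-\eta_k,\qquad
\eta_k=\frac{CK\sqrt{w_k}}{\delta N}+\frac{CK^4}{\delta^3N^{3/2}} .
\]

Now let $B_k=\sqrt{U(M_k)^2+k|\theta_k|^2/N}$. This is the Euclidean norm of the vector $\big(a_k,\sqrt{(k-1)/N}\,\theta_k\big)$. By Jensen's inequality,
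\[
\E_{k-1}B_k\ge\sqrt{(\E_{k-1}a_k)^2+\tfrac{k-1}{N}|\theta_{k-1}|^2}\ge B_{k-1}-\eta_k .
\]
Finally, $\sum_k\E\sqrt{w_k}\le(N\sum_k\E w_k)^{1/2}\le K\sqrt N$. Hence $\E B_N\ge B_0-CK^4\delta^{-3}N^{-1/2}$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bulk}]
Let $\mu$ be the law of $S_N$. We claim that every Lipschitz function $g:\R^n\to[0,1]$ satisfies
\begin{equation}\label{eq:func}
U\Big(\int g\,d\mu\Big)\le\int|\nabla g|\,d\mu+\Big(\int g(1-g)\,d\mu\Big)^{1/2}+CN^{-1/30}.
\end{equation}
Since $\mu$ has a density, by mollification we may assume that $g$ is smooth. All terms are then continuous under weak convergence of $\mu$. We may thus replace $X$ by $(X+\eta G)/\sqrt{1+\eta^2}$, with $G$ an independent standard Gaussian, and let $\eta\to0$ at the end. So $\mu$ has a smooth, positive, log-concave density.

Let $(P_t)$ be the Langevin semigroup of $\mu$. It satisfies (see \cite{Led,BGL})
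\[
|\nabla P_tg|\le t^{-1/2},\qquad|\nabla P_tg|\le P_t|\nabla g|,\qquad
\|P_tg-g\|_{L^1(\mu)}\le\sqrt{2t}\int|\nabla g|\,d\mu .
\]
Put $\delta=N^{-1/15}$. We may assume that $\delta<1/2$ and that $\int|\nabla g|\,d\mu\le1$, since otherwise \eqref{eq:func} is trivial. Apply Lemma~\ref{lem:bobkov} to
\[
f=\delta+(1-2\delta)P_{\delta^2}g,\qquad K=1/\delta .
\]
The error term is $C\delta^{-7}N^{-1/2}=CN^{-1/30}$. The mean of $f$ lies between that of $g$ and $1/2$, so $U(\int f\,d\mu)\ge U(\int g\,d\mu)$. Also $\int|\nabla f|\,d\mu\le\int|\nabla g|\,d\mu$. Finally $\|f-g\|_{L^1(\mu)}\le3\delta$, whence
\[
\int U(f)\,d\mu\le\Big(\int f(1-f)\,d\mu\Big)^{1/2}\le\Big(\int g(1-g)\,d\mu\Big)^{1/2}+\sqrt{3\delta}.
\]
As $\sqrt\delta=N^{-1/30}$, this proves \eqref{eq:func}.

If $\mu^+(A)<\infty$, then $\mu(\bar A\setminus A)=0$. Apply \eqref{eq:func} to $g=(1-d(\cdot,A)/s)_+$, and let $s\to0$ along a sequence realizing $\mu^+(A)$. This gives the lower bound of the theorem.

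For the upper bound, fix a unit vector $\theta$. The variable $\theta\cdot X$ is log-concave with unit variance, so its density and its third absolute moment are bounded by universal constants. By the Berry--Esseen theorem and its local version \cite{Sta}, the distribution function and the density of $\theta\cdot S_N$ are uniformly within $CN^{-1/2}$ of the Gaussian ones. Moreover $|U(a)-U(b)|\le\sqrt{|a-b|}$, by concavity, symmetry and the bound $U(v)\le\sqrt v$. A half-space of measure $v$ thus has boundary measure at most $U(v)+CN^{-1/4}$.
\end{proof}

\subsection{Small sets}
We need two known facts about log-concave measures. The first is due to Klartag and Putterman \cite{KP}: for every $t>0$, the law of a log-concave vector $Z$ with a density is a $1$-Lipschitz image of the law of $Z+\sqrt t\,G$. In particular,
\begin{equation}\label{eq:KP}
I_{Z+\sqrt tG}\le I_Z .
\end{equation}

The second describes the neighborhoods of an isoperimetric minimizer; see E.~Milman \cite{Mil09,Mil10}, building on \cite{Mor}. Let $\mu$ have a smooth, positive, log-concave density and profile $I$, and let $v\in(0,1)$. Then $I$ is concave, and there is a minimizer $A$ of measure $v$. Its constant weighted mean curvature $\kappa$ is a supergradient of $I$ at $v$, so that $\kappa\le I(v)/v$. The Heintze--Karcher inequality gives $\mu(A_s)\le v+I(v)\int_0^se^{\kappa u}du$. Hence
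\begin{equation}\label{eq:HK}
\mu(A_s)\le v\,e^{sI(v)/v}\qquad\text{for all }s>0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:tail}]
\emph{Lower bound.} Put $v=e^{-p}$ and $r=I_{S_N}(v)/v>0$. We may assume that $r\le\sqrt p/(\varepsilon\sigma)$.

Fix $0<t\le\sigma^2$, and let $\mu$ be the law of $S_N+\sqrt t\,G$. This is the normalized sum of $N$ copies of $X+\sqrt t\,G$, a vector whose log-Sobolev constant is at most $C\sigma$ by Theorem~\ref{thm:known}. By \eqref{eq:KP} and \eqref{eq:HK}, there is a set $A$ with $\mu(A)=v$ and $\mu(A_s)\le ve^{rs}$ for all $s$. Let $d=d(\cdot,A)$. For $L>r$,
\[
v\le Z(L):=\int e^{-Ld}d\mu=\int_0^\infty Le^{-Ls}\mu(A_s)\,ds\le\frac{vL}{L-r}.
\]

Let $\eta=\varepsilon/4$, $L=(1+2\eta)r$ and $L'=(1+\eta)r$, and define $\nu=e^{-Ld}\mu/Z(L)$. By Jensen's inequality,
\[
(L-L')\int d\,d\nu\le\log\frac{Z(L')}{Z(L)}\le\log\frac2\eta .
\]
Since $L/(L-L')\le3/\eta$ and $p\ge C\varepsilon^{-3}$, it follows that
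\[
H(\nu|\mu)=-\log Z(L)-L\int d\,d\nu\ge p-\frac4\eta\log\frac2\eta\ge p-\frac{\varepsilon p}{4}.
\]

On the other hand, we apply \eqref{eq:lip} to the $L$-Lipschitz function $-Ld$, with parameter $\eta$. We have $(1+\eta)L\le(1+\varepsilon)r$ and $\sigma^2L^2\le4p/\varepsilon^2$. Therefore
\[
H(\nu|\mu)\le\sup_{|\theta|\le(1+\varepsilon)r}\Big(h_{S_N}(\theta)+\frac{t|\theta|^2}{2}\Big)+\frac{Cp}{\varepsilon^3\sqrt N}.
\]
The last term is at most $\varepsilon p/4$ when $N\ge C\varepsilon^{-8}$. Letting $t\to0$, we find $\theta$ with $|\theta|\le(1+\varepsilon)r$ and $h_{S_N}(\theta)\ge(1-\varepsilon)p$. Thus $r\ge r_N((1-\varepsilon)p)/(1+\varepsilon)$, which implies the lower bound.

\smallskip
\emph{Upper bound.} Let $\theta$ satisfy $h_{S_N}(\theta)\ge(1+\varepsilon)p$. Put $s=|\theta|$ and $W=\theta\cdot S_N/s$. For $y>0$, define $x(y)$ by $\PP(W\ge x(y))=e^{-y}$. Since $W$ is log-concave, the function $x$ is increasing and concave. Moreover $W$ has the law of $x(E)$, where $E$ is a standard exponential variable. The half-space $\{W\ge x(p)\}$ has measure $e^{-p}$ and boundary measure $e^{-p}/x'(p)$. It thus suffices to show that $1/x'(p)\le(1+\varepsilon)s$.

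Suppose that this fails. Under the tilt by $\theta$, the variable $E$ has a density $q(y)$ proportional to $e^{sx(y)-y}$. The function $q(y)e^y$ is nondecreasing, so $1\ge\int_y^\infty q\ge q(y)$ for all $y$. On $[p,\infty)$, the logarithmic derivative of $q$ is at most $-\varepsilon/(1+\varepsilon)$. Consequently
\[
h_{S_N}(\theta)=\int_0^\infty q(y)\log\big(q(y)e^y\big)\,dy\le\int_0^\infty y\,q(y)\,dy\le p+\frac{1+\varepsilon}{\varepsilon}.
\]
This is smaller than $(1+\varepsilon)p$ when $p\ge C\varepsilon^{-3}$, a contradiction. Taking the infimum over $\theta$ completes the proof.
\end{proof}

\end{document}
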